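# SCHRÖDINGER EQUATIONS WITH SINGULAR POTENTIALS: THE NORMALIZED BOUNDARY TRACE FROM HARDY'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $V$ be a potential in a bounded $C^2$ domain $\Omega\subset\mathbb R^N$, $N\ge3$, such that $|V|\le a\,\mathrm{dist}(\cdot,\partial\Omega)^{-2}$ and $-\Delta-V$ is coercive in $H^1_0(\Omega)$. We give a short proof of the two-sided estimate on which the normalized boundary trace of Marcus and Nguyen rests, and of their theorem on the linear boundary value problem. Hardy's inequality and interior estimates replace the asymptotics of the ground state and the two-sided bounds for the Green and Martin kernels. The proof covers $V=\gamma\,\mathrm{dist}(\cdot,F)^{-2}$ for every nonempty $F\subset\partial\Omega$ and every $\gamma$ below the Hardy constant.

## CONTENTS

1. Introduction
2. Estimates on the eigenfunction and the Green kernel
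3. Normalized boundary trace
4. Linear boundary value problem
5. Nonlinear problem: moderate solutions

## 1. Introduction

Fix a bounded $C^2$ domain $\Omega\subset\mathbb R^N$, $N\ge3$, and write $\delta(x)=\mathrm{dist}(x,\partial\Omega)$. We consider the operator $L=\Delta+V$, where $V$ is locally Hölder continuous in $\Omega$ and, for some $a,\kappa>0$,

$$\text{(A)}\qquad |V|\le a\delta^{-2},\qquad Q(\psi):=\int_\Omega(|\nabla\psi|^2-V\psi^2)\,dx\ge\kappa\int_\Omega|\nabla\psi|^2dx\quad\forall\psi\in H^1_0(\Omega).$$

A function $u\in L^1_{loc}(\Omega)$ is $L$ harmonic, subharmonic or superharmonic if, respectively, $Lu=0$, $Lu\ge0$ or $Lu\le0$ in distributions.

The main example is

$$(1.1)\qquad V=\gamma\delta_F^{-2},\qquad \gamma<C_H:=\inf_{\psi\in C^1_c(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\psi|^2dx}{\int_\Omega\psi^2\delta_F^{-2}dx},$$

where $\emptyset\ne F\subset\partial\Omega$ and $\delta_F=\mathrm{dist}(\cdot,F)$. It satisfies (A) with $a=1+|\gamma|$ and $\kappa=1-\gamma_+/C_H$.

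Marcus and Nguyen introduced the normalized boundary trace in [15], for $F=\partial\Omega$. In [16] they treated a $C^2$ submanifold $F$ of dimension $k\le N-2$, with $\gamma<\min\{C_H,\frac{2(N-k)-1}{4}\}$. Their proof determines the boundary behavior of the ground state by means of barriers modeled on those of Fall and Mahmoudi [9]. It inserts the result into Marcus's two-sided kernel estimates [12], which come from the boundary Harnack principle. The resulting integrals are estimated in cases, according to the sign of $\gamma$ and the position of the variables relative to $F$.

Marcus [13] later obtained weighted estimates of this type for general potentials, under an extra condition on the behavior of the ground state along normals; see also [5, Section 2.1]. He verified the condition for submanifolds and all $\gamma<C_H$, using the ground state asymptotics. Lipschitz domains are treated in [14], again with conditions on the ground state. Both papers rely on [12]. Barbatis, Gkikas and Tertikas [4] reach the critical value of $\gamma$ through heat kernel estimates, with a different notion of trace.

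Here we reprove the main results of [16], namely its Theorems 1.1 and 1.4, assuming only (A).

Fix $x_0\in\Omega$. Let $\lambda>0$ be the first eigenvalue of $-L$ and let $\varphi\in H^1_0(\Omega)$ be the positive eigenfunction with $\varphi(x_0)=1$. Let $\varphi_0$ be the corresponding function for $V=0$. The minimal Green kernel of $-L$ is denoted by $G$. We write $\mathfrak M(\partial\Omega)$ for the finite Borel measures on $\partial\Omega$ and $\mathfrak M(\Omega,\varphi)$ for the Radon measures $\tau$ in $\Omega$ with $\int_\Omega\varphi\,d|\tau|<\infty$. A superscript $+$ indicates nonnegative measures. Set $\mathbb G[\tau]=\int_\Omega G(\cdot,y)\,d\tau(y)$.

As in [16], we take two representation theorems from potential theory.

*Riesz decomposition* (see [3]). *If $u\ge0$ is $L$ superharmonic and $\tau=-Lu$, then $u=\mathbb G[\tau]+h$, where $h\ge0$ is $L$ harmonic.*

*Martin representation* (Ancona [2]; for the verification of his hypotheses, due to Pinchover, see [12, Lemma 1.1]). *For every $y\in\partial\Omega$ the limit*

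$$(1.2)\qquad K(x,y)=\lim_{z\to y}\frac{G(x,z)}{G(x_0,z)}$$

*exists. The formula $\mathbb K[\nu]=\int_{\partial\Omega}K(\cdot,y)\,d\nu(y)$ defines a bijection from $\mathfrak M^+(\partial\Omega)$ onto the nonnegative $L$ harmonic functions.*

For $\beta>0$ let

$$\Omega_\beta=\{x\in\Omega:\delta(x)<\beta\},\quad\Sigma_\beta=\{x\in\Omega:\delta(x)=\beta\},\quad D_\beta=\{x\in\Omega:\delta(x)>\beta\}.$$

The notation $f\lesssim g$ means $f\le Cg$ with $C=C(N,\Omega,x_0,a,\kappa)$, and $f\sim g$ means $f\lesssim g\lesssim f$. In the case (1.1) the constants thus depend only on $N,\Omega,F,\gamma$ and the reference point.

**Theorem 1.1.** *Under assumption (A), there is $\beta_0=\beta_0(\Omega,x_0)>0$ such that*

$$(1.3)\qquad\int_{\Sigma_\beta}\frac{\varphi}{\varphi_0}\,\mathbb K[\nu]\,dS\sim\|\nu\|\qquad\forall\nu\in\mathfrak M^+(\partial\Omega),\ \forall\beta\in(0,\beta_0].$$

**Definition 1.2** ([16]). A measure $\nu\in\mathfrak M(\partial\Omega)$ is the *normalized boundary trace* of $u$, written $\mathrm{tr}^*(u)=\nu$, if

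$$\lim_{\beta\to0}\int_{\Sigma_\beta}\frac{\varphi}{\varphi_0}\,\big|u-\mathbb K[\nu]\big|\,dS=0.$$

When $Lu$ is a Radon measure, $u$ is locally a Green potential plus an $L$ harmonic function. Its values on $\Sigma_\beta$ are taken from this representative.

**Theorem 1.3.** *Assume (A). A function has at most one normalized boundary trace, and the following statements hold.*

I. *For every $\tau\in\mathfrak M(\Omega,\varphi)$ we have $-L\mathbb G[\tau]=\tau$ and $\mathrm{tr}^*(\mathbb G[\tau])=0$.*

II. *For an $L$ subharmonic function $u\ge0$, these conditions are equivalent:*

- *(a) $u$ is dominated by an $L$ superharmonic function;*
- *(b) $u$ has a normalized boundary trace;*
- *(c) $Lu\in\mathfrak M^+(\Omega,\varphi)$.*

*When they hold, $\nu=\mathrm{tr}^*(u)$ is nonnegative and $u+\mathbb G[Lu]=\mathbb K[\nu]$. Hence $u\le\mathbb K[\nu]$.*

III. *Every $L$ superharmonic function $u\ge0$ has the form*

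$$(1.4)\qquad u=\mathbb G[\tau]+\mathbb K[\nu]$$

*with $\tau\in\mathfrak M^+(\Omega,\varphi)$ and $\nu=\mathrm{tr}^*(u)\in\mathfrak M^+(\partial\Omega)$. Hence $u\ge\mathbb K[\nu]$. Moreover, $u$ dominates no positive $L$ harmonic function precisely when it is the Green potential of a measure in $\mathfrak M^+(\Omega,\varphi)$.*

IV. *Given $\tau\in\mathfrak M(\Omega,\varphi)$ and $\nu\in\mathfrak M(\partial\Omega)$, the function (1.4) is the only solution in $L^1_{loc}(\Omega)$ of*

$$-Lu=\tau\ \text{ in }\Omega,\qquad\mathrm{tr}^*(u)=\nu.$$

Now let $f\in C(\mathbb R)$ be odd and increasing. By a solution of

$$(1.5)\qquad -Lu+f(u)=0\quad\text{in }\Omega$$

we mean a distributional solution with $u,f(u)\in L^1_{loc}(\Omega)$. Theorems 1.6 and 1.7 of [16] follow in a few lines.

**Theorem 1.4.** *Assume (A) and let $u$ be a positive solution of (1.5). Then $u$ is moderate (dominated by an $L$ harmonic function) if and only if it has a normalized boundary trace $\nu$, and if and only if $f(u)\in L^1(\Omega,\varphi)$. In this case $u+\mathbb G[f(u)]=\mathbb K[\nu]$ and*

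$$(1.6)\qquad\|f(u)\|_{L^1(\Omega,\varphi)}+\|u\|_{L^1(\Omega,\varphi/\varphi_0)}\sim\|\mathbb K[\nu]\|_{L^1(\Omega,\varphi/\varphi_0)}\sim\|\nu\|.$$

*If two such solutions satisfy $\mathrm{tr}^*(u_1)\le\mathrm{tr}^*(u_2)$, then $u_1\le u_2$. In particular the trace determines the solution.*

The idea of the proof is to estimate only the product $\varphi\,G(\cdot,y)$. At an interior point the maximum principle bounds this product in terms of $\varphi(y)$ (Lemma 2.1). In a boundary ball away from $y$, Hardy's inequality bounds each factor in $L^2(\Sigma_\beta)$ by its value at one interior point, with a gain of a small power of $\beta$ (Lemma 2.2). The Cauchy–Schwarz inequality puts the two factors together again, so the size of $\varphi$ never has to be known. The gain makes the sum over scales converge.

Ancona's theorem, whose proof involves the boundary Harnack principle, serves to define $\mathbb K$ and to represent harmonic functions. It supplies no estimate: our bound for $K$ holds for any limit of the quotients in (1.2).

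The ingredients have classical sources. The derivation of $L^2$ boundary decay from Hardy's inequality is due to Evans, Harris and Kauffman [8] and Davies [7], and uses weights in the manner of Agmon [1]. Lemma 2.2 is a localized version of that argument. It takes the place of the Carleson estimate of [6], and Lemma 2.1 is a comparison argument of the kind used there. Lemma 3.2 is one half of the known relation between $\varphi$ and $G$ (see [12]), and Lemma 3.3 is a variant of the integration by parts in [16, Lemma 5.1]. We prove all four lemmas.

Section 2 contains the two local estimates. Theorems 1.1, 1.3 and 1.4 are proved in Sections 3, 4 and 5 respectively.

## 2. Estimates on the eigenfunction and the Green kernel

We begin with standard facts. By (A) and Hardy's inequality, $Q$ is equivalent to the Dirichlet integral on $H^1_0(\Omega)$. Thus $\lambda\sim1$, and there is $\eta=\eta(\Omega,\kappa)>0$ such that

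$$(2.1)\qquad Q(\psi)\ge4\eta^2\int_\Omega\frac{\psi^2}{\delta^2}\,dx\qquad\forall\psi\in H^1_0(\Omega).$$

The kernel $G$ is positive and symmetric. For $g\in L^2(\Omega)$, $\mathbb G[g]$ is the $H^1_0$ solution of $-Lu=g$. In particular

$$(2.2)\qquad\lambda\,\mathbb G[\varphi]=\varphi.$$

If $\theta\in C_c^\infty(\Omega)$ equals $1$ near $y$, then $(1-\theta)G(\cdot,y)\in H^1_0(\Omega)$, since it is the Green potential of a bounded function.

Suppose that $v>0$ solves $-Lv=\mu v$ in $B_r(z)$, where $r\le\delta(z)$ and $\mu\in\{0,\lambda\}$. Then $v$ is $C^2$, and $|V|+\mu\lesssim r^{-2}$ in $B_{3r/4}(z)$. The interior Harnack and gradient estimates [10, Theorems 8.20 and 3.9] give

$$(2.3)\qquad v\sim v(z)\ \text{ in }B_{r/2}(z),\qquad|\nabla v(z)|\le\frac mr\,v(z),$$

for a constant $m\sim1$.

Let $\mathbf n_\xi$ be the inner unit normal at $\xi\in\partial\Omega$, and let $\sigma(x)$ be the boundary point nearest to $x$. We choose $\beta_0<\delta(x_0)/2$ so small that the following hold.

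- The normal coordinates $(\sigma,\delta)$ are defined in $\Omega_{10\beta_0}$, with Jacobian $\sim1$, and $\delta$ has bounded continuous second derivatives there.
- For $\beta\le\beta_0$, the set $D_\beta$ is connected and $|\Sigma_\beta\cap B_r(z)|\lesssim r^{N-1}$ for all $z$ and $r$.
- For $R\le\beta_0$, a segment of length at most $6R$ with endpoints on $\Sigma_{2R}$ lies in $D_R$.

The last property holds for small $\beta_0$ because the signed distance equals $2R+O(R^2)$ on such a segment.

**Lemma 2.1.** *For distinct $x,y\in\Omega$,*

$$\varphi(x)G(x,y)\lesssim\min\{\delta(x),|x-y|\}^{2-N}\varphi(y).$$

*Proof.* Put $t=\frac14\min\{\delta(x),|x-y|\}$, $B=B_t(x)$ and $h=\mathbb G[\mathbf 1_B]$. By the Hölder and Sobolev inequalities and (A),

$$\|h\|^2_{L^2(B_{2t}(x))}\lesssim t^2Q(h)=t^2\int_Bh\,dx\lesssim t^{2+N/2}\|h\|_{L^2(B_{2t}(x))}.$$

The local boundedness estimate [10, Theorem 8.17] now gives $h\lesssim t^2$ in $B$. By (2.3), $h\le M\varphi$ in $B$ for a number $M\sim t^2/\varphi(x)$.

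The function $w=(h-M\varphi)_+\in H^1_0(\Omega)$ vanishes in $B$. Testing the equation for $h-M\varphi$ with $w$ gives $Q(w)=-M\lambda\int_\Omega\varphi w\,dx\le0$. So $w=0$, that is, $h\le M\varphi$ in all of $\Omega$. Applying (2.3) to $G(\cdot,y)$, we conclude that

$$t^NG(x,y)\lesssim\int_BG(z,y)\,dz=h(y)\lesssim t^2\frac{\varphi(y)}{\varphi(x)}.\qquad\square$$

**Lemma 2.2.** *Let $\xi\in\partial\Omega$, $0<\beta\le R\le\beta_0$ and $P=\xi+2R\mathbf n_\xi$. Let $v=\varphi$, or $v=G(\cdot,y)$ with $y\in\Omega\setminus B_{8R}(\xi)$. Then*

$$(2.4)\qquad\frac1\beta\int_{\Sigma_\beta\cap B_R(\xi)}v^2\,dS\lesssim\Big(\frac\beta R\Big)^{2\eta}R^{N-2}v(P)^2.$$

*Proof.* Put $U=\Omega\cap B_{2R}(\xi)$. By (2.3), $|\nabla\ln v|\le m/\delta$ in $\Omega\cap B_{4R}(\xi)$. Join $x\in U$ to $\Sigma_{2R}$ along the normal, and continue to $P$ along a segment. This path stays in $B_{4R}(\xi)$. Its second part has length at most $6R$ and lies in $D_R$. Integrating along the path yields the crude bound

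$$(2.5)\qquad v\lesssim(R/\delta)^m\,v(P)\quad\text{in }U.$$

Define the Lipschitz functions

$$\rho(x)=(2R-|x-\xi|)_+,\qquad\zeta=\rho^{\,m+1+\eta}(\delta+\beta)^{-\eta}.$$

Near $\overline U$, $v$ agrees with a function in $H^1_0(\Omega)$ and solves $-Lv=\mu v$, with $\mu\in\{0,\lambda\}$. Hence $\zeta v\in H^1_0(\Omega)$, and we may test the equation with $\zeta^2v$. Since $|\nabla\zeta|\le\big(\frac\eta\delta+\frac{m+1+\eta}\rho\big)\zeta$ in $U$ and $\rho\le2\beta_0$, we get

$$Q(\zeta v)=\int_U(|\nabla\zeta|^2+\mu\zeta^2)v^2dx\le\int_U\Big(\frac{2\eta^2}{\delta^2}+\frac{C_1}{\rho^2}\Big)\zeta^2v^2dx,$$

with $C_1\sim1$. Together with (2.1), this gives

$$\eta^2\int_U\frac{\zeta^2v^2}{\delta^2}\,dx\le\int_U\Big(\frac{C_1}{\rho^2}-\frac{\eta^2}{\delta^2}\Big)\zeta^2v^2dx.$$

The integrand on the right is positive only where $\rho<\eta^{-1}\sqrt{C_1}\,\delta$. At such points (2.5) implies

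$$\frac{\zeta v}{\rho}\lesssim\Big(\frac\rho\delta\Big)^{m+\eta}R^mv(P)\lesssim R^mv(P).$$

Therefore

$$(2.6)\qquad\int_U\frac{\zeta^2v^2}{\delta^2}\,dx\lesssim R^{N+2m}v(P)^2.$$

Restrict this integral to the points $x+s\mathbf n_{\sigma(x)}$ with $x\in\Sigma_\beta\cap B_R(\xi)$ and $0<s<\beta/2$. There $\rho\ge R/2$, $\delta\sim\beta$ and $v\sim v(x)$. So the left side of (2.6) is at least a constant times

$$R^{2m+2+2\eta}\beta^{-1-2\eta}\int_{\Sigma_\beta\cap B_R(\xi)}v^2\,dS,$$

and (2.4) follows. $\square$

## 3. Normalized boundary trace

For $0<\beta\le\beta_0$ set

$$J_\beta[u]=\frac1\beta\int_{\Sigma_\beta}\varphi\,|u|\,dS.$$

Since $\Omega$ is $C^2$, we have the classical relation $\varphi_0\sim\delta$. Thus (1.3) says that $J_\beta[\mathbb K[\nu]]\sim\|\nu\|$, and $\mathrm{tr}^*(u)=\nu$ says that $J_\beta[u-\mathbb K[\nu]]\to0$.

**Proposition 3.1.** *For every $y\in\Omega$ and $\beta\in(0,\beta_0]$,*

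$$(3.1)\qquad J_\beta[G(\cdot,y)]\lesssim\min\Big\{1,\frac\beta{\delta(y)}\Big\}^{2\eta}\varphi(y).$$

*Proof.* For $j\in\mathbb Z$ let

$$S_j=\{x\in\Sigma_\beta:2^j\beta\le|x-y|<2^{j+1}\beta\},\qquad I_j=\frac1\beta\int_{S_j}\varphi\,G(\cdot,y)\,dS.$$

We claim that

$$(3.2)\qquad I_j\lesssim\min\{2^j,2^{-2\eta j}\}\,\varphi(y).$$

We may assume that $S_j\neq\emptyset$. Put $r=2^j\beta$ and $R=\epsilon r$, where $\epsilon=\min\{1/10,\ \beta_0/\mathrm{diam}\,\Omega\}$. Then $R\le\beta_0$.

If $R\le2\beta$, then $2^j\lesssim1$, and $\min\{\delta(x),|x-y|\}\gtrsim r$ on $S_j$. Lemma 2.1 gives $I_j\lesssim\beta^{-1}r^{N-1}r^{2-N}\varphi(y)=2^j\varphi(y)$, which proves (3.2) in this case.

If $R>2\beta$, take a maximal $R/2$-separated subset $\{\xi_i\}$ of $\sigma(S_j)$. It lies in $B_{3r}(y)$, so it has $\lesssim1$ elements. The balls $B_R(\xi_i)$ cover $S_j$, and $|\xi_i-y|\ge r-\beta\ge9R$. The points $P_i=\xi_i+2R\mathbf n_{\xi_i}$ satisfy $\delta(P_i)=2R$ and $|P_i-y|\ge7R$. Apply the Cauchy–Schwarz inequality in each ball, then Lemma 2.2 to both factors, and then Lemma 2.1:

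$$I_j\lesssim\Big(\frac\beta R\Big)^{2\eta}\sum_iR^{N-2}\varphi(P_i)G(P_i,y)\lesssim2^{-2\eta j}\varphi(y).$$

As $j\ge0$ here, (3.2) is proved.

Summing over $j$ gives $J_\beta[G(\cdot,y)]\lesssim\varphi(y)$. If $\delta(y)\ge2\beta$, then $|x-y|\ge\delta(y)/2$ on $\Sigma_\beta$. So only the indices with $2^j>\delta(y)/(4\beta)$ contribute, and we obtain (3.1). $\square$

**Lemma 3.2.** *For each $x_1\in\Omega$ there are $b,C>0$, depending only on $x_1$ and $N,\Omega,x_0,a,\kappa$, such that $\varphi\le C\,G(x_1,\cdot)$ in $\Omega_{b/2}$.*

*Proof.* By (3.1), for $b\le\beta_0$,

$$\int_{\Omega_b}\varphi\,G(\cdot,y)\,dx=\int_0^bt\,J_t[G(\cdot,y)]\,dt\lesssim b^2\varphi(y).$$

Choose $b<\delta(x_1)$ so small that this integral is at most $\varphi(y)/(2\lambda)$ for all $y$. Then (2.2) gives

$$\varphi(y)\le2\lambda\int_{D_b}\varphi\,G(\cdot,y)\,dx.$$

For $y\in\Omega_{b/2}$ the function $G(\cdot,y)$ is $L$ harmonic in $D_{b/2}$. By Harnack's inequality the right side is at most $C\,G(x_1,y)$. $\square$

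The next lemma provides both the lower bound in (1.3) and the uniqueness statements.

**Lemma 3.3.** *Let $w\ge0$ be $L$ subharmonic and let $\tau=Lw$. For $0<\beta\le\beta_0$,*

$$(3.3)\qquad\int_{D_\beta}\varphi\,d\tau+\lambda\int_{D_\beta}\varphi w\,dx\lesssim\sup_{\beta/2<t<\beta}J_t[w].$$

*In particular, if $J_\beta[w]\to0$ as $\beta\to0$, then $w=0$.*

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Put $\chi_\beta=\chi(\delta/\beta)$ and $\psi=\chi_\beta\varphi\in C_c^2(\Omega)$. By (2.3), $|\nabla\varphi|\le m\varphi/\delta$, so

$$|L\psi+\lambda\psi|=|2\nabla\varphi\cdot\nabla\chi_\beta+\varphi\Delta\chi_\beta|\lesssim\beta^{-2}\varphi\,\mathbf 1_{\{\beta/2<\delta<\beta\}}.$$

Consequently

$$\int_\Omega\psi\,d\tau+\lambda\int_\Omega\psi w\,dx=\int_\Omega w\,(L\psi+\lambda\psi)\,dx\lesssim\frac1\beta\int_{\beta/2}^\beta J_t[w]\,dt.\qquad\square$$

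**Proof of Theorem 1.1.** Let $y\in\partial\Omega$. By (1.2), Fatou's lemma, Proposition 3.1 and Lemma 3.2,

$$J_\beta[K(\cdot,y)]\le\liminf_{z\to y}\frac{J_\beta[G(\cdot,z)]}{G(x_0,z)}\lesssim\liminf_{z\to y}\frac{\varphi(z)}{G(x_0,z)}\lesssim1.$$

Integration with respect to $\nu$ gives the upper bound.

For the lower bound let $u=\mathbb K[\nu]$ with $\nu\ne0$, so that $u(x_0)=\|\nu\|$. By (2.3), $\varphi u\sim\|\nu\|$ in $B_{\beta_0}(x_0)\subset D_\beta$. Applying (2.3) along the normals, we also have $J_t[u]\sim J_\beta[u]$ for $\beta/2<t<\beta$. Hence (3.3) yields $\|\nu\|\lesssim J_\beta[u]$. $\square$

## 4. Linear boundary value problem

By (2.2) and Tonelli's theorem, every Radon measure $\tau\ge0$ satisfies

$$(4.1)\qquad\lambda\int_\Omega\varphi\,\mathbb G[\tau]\,dx=\int_\Omega\varphi\,d\tau.$$

If $h$ is $L$ harmonic, of any sign, then $|h|$ is $L$ subharmonic by Kato's inequality [11]. So Lemma 3.3 gives

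$$(4.2)\qquad Lh=0\ \text{ and }\ J_\beta[h]\to0\quad\Longrightarrow\quad h=0.$$

**Proof of Theorem 1.3.** If $\nu$ and $\nu'$ are traces of the same function, then $\mathbb K[\nu-\nu']=0$ by (4.2). Uniqueness in the Martin representation gives $\nu=\nu'$.

*Part I.* By (4.1), $\mathbb G[|\tau|]\in L^1_{loc}(\Omega)$, and Fubini's theorem gives $-L\mathbb G[\tau]=\tau$. By (3.1) and dominated convergence,

$$J_\beta[\mathbb G[\tau]]\lesssim\int_\Omega\min\{1,\beta/\delta\}^{2\eta}\varphi\,d|\tau|\to0\quad\text{as }\beta\to0.$$

*Part IV.* By Part I, (1.4) is a solution. The difference of two solutions vanishes by (4.2).

*Part III.* The two representation theorems give (1.4) with $\tau,\nu\ge0$. The potential $\mathbb G[\tau]$ is finite at some point $x_1$, so $\tau\in\mathfrak M^+(\Omega,\varphi)$ by Lemma 3.2. Part I then gives $\mathrm{tr}^*(u)=\nu$.

If $u$ dominates no positive $L$ harmonic function, then $\nu=0$ and $u=\mathbb G[\tau]$. Conversely, if $h$ is $L$ harmonic and $0\le h\le\mathbb G[\tau]$ with $\tau\in\mathfrak M^+(\Omega,\varphi)$, then $h=0$ by Part I and (4.2).

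*Part II.* By Theorem 1.1 and Parts I and III, each of (a) and (b) implies $\limsup_{\beta\to0}J_\beta[u]<\infty$. Letting $\beta\to0$ in (3.3) gives (c).

If (c) holds, then $u+\mathbb G[Lu]$ is nonnegative and $L$ harmonic, so it equals $\mathbb K[\nu]$ for some $\nu\in\mathfrak M^+(\partial\Omega)$. This gives (a). By Part I it also gives (b), with $\mathrm{tr}^*(u)=\nu$. $\square$

## 5. Nonlinear problem: moderate solutions

**Proof of Theorem 1.4.** Since $Lu=f(u)\ge0$, Theorem 1.3 II gives the equivalences and the identity $u+\mathbb G[f(u)]=\mathbb K[\nu]$.

Integrating (1.3) in $\beta$, and using Harnack's inequality in $D_{\beta_0}$, we find

$$\int_\Omega\frac\varphi{\varphi_0}\,\mathbb K[\nu]\,dx\sim\|\nu\|\sim\int_\Omega\varphi\,\mathbb K[\nu]\,dx.$$

By (4.1),

$$\int_\Omega\varphi f(u)\,dx+\lambda\int_\Omega\varphi u\,dx=\lambda\int_\Omega\varphi\,\mathbb K[\nu]\,dx\sim\|\nu\|.$$

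Since $\varphi\lesssim\varphi/\varphi_0$ and $u\le\mathbb K[\nu]$, these two displays prove (1.6).

Finally, suppose that $\mathrm{tr}^*(u_1)\le\mathrm{tr}^*(u_2)$ and put $w=(u_1-u_2)_+$. By Kato's inequality and the monotonicity of $f$, $w$ is $L$ subharmonic. The identities for $u_1$ and $u_2$ give $w\le\mathbb G[f(u_2)]$. Hence $J_\beta[w]\to0$ by Theorem 1.3 I, and $w=0$ by Lemma 3.3. $\square$
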